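# Wald–Zoupas charges for asymptotically-FLRW spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct surface charges for asymptotically-FLRW spacetimes with scale factor $a=\tau^k$ in any dimension $D\geq3$. The matter is a scalar field with an exponential potential, and we allow for scalar radiation, gravitational radiation and arbitrary smooth superrotations. The charges are finite and vanish on all vacua. They are integrable and conserved when the news vanishes, and their Barnich–Troessaert bracket has no cocycle. The algebra they represent is not the known BMS-like algebra: its supertranslations have conformal weight $1-s$ instead of $1+s$, where $s=k/(1+k)$. We also prove that, for the weight $1+s$, no prescription built on the Bondi data with local supertranslation charges can have both a flux that vanishes with the news and a field-independent cocycle. This settles a question raised by Campoleoni, Delfante, Geiller and Maindiaux for the three-dimensional massless scalar. The results hold for every $k>0$ without radiation. With radiation they hold unless $(D-2)(1+k)$ is an even integer larger than two.

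## 1 Introduction

Spatially flat FLRW spacetimes with scale factor $a=\tau^k$ in conformal time have a future null infinity when $k>0$. Following an earlier study [1], Bonga and Prabhu [2] showed that the asymptotic symmetries there form a deformation of the BMS algebra, in which supertranslations have conformal weight $1+s$ with $s=k/(1+k)$. Charges for these symmetries were proposed in [3].

Campoleoni, Delfante, Geiller and Maindiaux [4] derived the charges from a Lagrangian for a massless scalar in three dimensions, where $k=1$. In the presence of superrotations they found charges that vanish on vacua and are conserved without news. The bracket of these charges has a field-dependent cocycle, and they asked whether a better Wald–Zoupas prescription would remove it.

More recently, Campoleoni, Delfante and Maindiaux [5] located the radiative and Coulombic data in any dimension, using a double expansion in the radius and the scale factor. For $D=3,4$, and without gravitational radiation, they computed the Einstein–Hilbert part of the charges. They showed that it represents the BMS-like algebra under a modified bracket, which retains a universal matter term and captures the whole matter contribution of a massless scalar.

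Closure under a modified bracket does not by itself make the charges canonical generators. For that, the modification has to switch off together with the radiation. Let us split the renormalized Iyer–Wald variation as $\mathsf k_\xi[\delta]=\delta Q_\xi+\Xi_\xi[\delta]$, and define the cocycle $\mathcal K$ through the Barnich–Troessaert bracket [6],

$$\delta_{\xi_2}Q_{\xi_1}+\Xi_{\xi_2}[\delta_{\xi_1}]=Q_{[\xi_1,\xi_2]_*}+\mathcal K_{\xi_1,\xi_2},\tag{1.1}$$

where $[\xi_1,\xi_2]_*=[\xi_1,\xi_2]-\delta_{\xi_1}\xi_2+\delta_{\xi_2}\xi_1$. We require that

1) $Q_\xi$ vanishes on all vacua;
2) $Q_\xi$ is conserved when the news vanishes;
3) $\Xi_\xi$ vanishes when the news vanishes;
4) $\mathcal K=0$.

The first two conditions are those met in [4]. The third is the stationarity condition of Wald and Zoupas [7]. For asymptotically-flat spacetimes, the relation between their prescription and the fourth condition was clarified in [8].

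Our first result is that all four conditions hold for

$$Q_{(t,Y)}=\oint\Big(e^{2\kappa\psi}\,t\,m+Y^Aj_A+u\,m\big(z_-\operatorname{div}Y+2\kappa\,Y^A\partial_A\psi\big)\Big).\tag{1.2}$$

Here $m$ and $j_A$ are mass and angular momentum aspects, $\psi$ is the finite boundary value of the scalar, $\kappa=s/(D-2)$ and $z_-=(1-s)/(D-2)$. The supertranslation parameter $t$ has conformal weight $1-s$. Our second result is that the same cannot be achieved for the weight $1+s$, under assumptions stated in section 5.

We use three known tools: the double expansion of [4, 5], renormalization by corner terms [9], and field-dependent redefinitions of the symmetry parameters, or changes of slicing [10]. Finite corner terms were used for generalized BMS in [11]. The intermediate closure result of section 3.2 parallels that of [5], now with gravitational radiation and in any dimension. For the three-dimensional massless scalar, our contribution is the simultaneous validity of 1)–4) and the obstruction, and we do not claim closure alone as new. As in [4, 5], solutions are formal asymptotic series.

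Section 2 builds the solution space and section 3 the charges. Section 4 treats the model of [4], where radiation and supertranslations enter at the same radial order. Section 5 proves the obstruction, and section 6 lists what remains open. Two computations are given in the appendices.

## 2 Asymptotically-FLRW spacetimes with scalar matter

### 2.1 Background

We set $8\pi G=1$, fix $k>0$, and define

$$p=D-2,\qquad s=\frac{k}{1+k},\qquad \kappa=\frac sp,\qquad z_\pm=\frac{1\pm s}{p},\qquad d=p(1+k)=\frac1{z_-}.\tag{2.1}$$

Note that $z_+-z_-=2\kappa$. The Lagrangian is

$$L=\tfrac12\sqrt{-g}\,\big(\mathcal R-\kappa(\nabla\Phi)^2-\mathcal V\big),\qquad \mathcal V=pk(pk-1)\,e^{-2\Phi/p}.\tag{2.2}$$

It admits the FLRW solution

$$\mathrm ds^2=\tau^{2k}\big(-\mathrm du^2-2\,\mathrm du\,\mathrm dr+r^2\mathrm d\Omega_p^2\big),\qquad\Phi=d\ln\tau,\qquad\tau=u+r.\tag{2.3}$$

Indeed, the Friedmann and Klein–Gordon equations follow from $p(p+1)k^2=\kappa d^2+pk(pk-1)$ and $\kappa d=k$. The model of [4] is $p=k=1$, which is the only case with $d=2$. The four-dimensional massless scalar has $d=3$.

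### 2.2 Gauge and fall-offs

We use the area density $R=(ar)^p$ as radial coordinate, which is a field-independent change of coordinates. In Bondi gauge,

$$\mathrm ds^2=-e^{b}\big(2\,\mathrm du\,\mathrm dR+W\mathrm du^2\big)+g_{AB}(\mathrm dx^A-U^A\mathrm du)(\mathrm dx^B-U^B\mathrm du),\tag{2.4}$$

where $g_{AB}=R^{2/p}\gamma_{AB}$ and $\gamma$ has the volume form of the unit sphere. The symbols $\oint$ and $\operatorname{div}$ refer to this volume form. A dot is $\partial_u$ at fixed $R$, and we write

$$\mathcal E=R\partial_R,\qquad\mathcal D=\partial_u+\mathcal L_U,\qquad\pi_A=Re^{-b}g_{AB}\partial_RU^B.$$

We collect the dynamical fields in $X=(\gamma,\Phi)$, with inner product

$$\langle\delta_1X,\delta_2X\rangle=\tfrac14\operatorname{tr}\big(\gamma^{-1}\delta_1\gamma\,\gamma^{-1}\delta_2\gamma\big)+\kappa\,\delta_1\Phi\,\delta_2\Phi.$$

The fields are expanded in two symbols, which we treat as independent:

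$$y=R^{-1/d}\sim r^{-1},\qquad\varepsilon=R^{-1/2}.$$

We write $O(y,\varepsilon^3)$ for a power series each of whose terms is divisible by $y$ or by $\varepsilon^3$, and similarly for other arguments. The fall-offs are

$$\begin{gathered}\gamma=q\exp(\varepsilon c_\gamma)+O(y,\varepsilon^3),\qquad\Phi=\ln R+\psi+\varepsilon c_\Phi+O(y,\varepsilon^3),\\ e^b=z_-R^{z_+-1}\big(1+O(y,\varepsilon)\big),\qquad U^A=O(y),\qquad W/R=O(y,\varepsilon).\end{gathered}\tag{2.5}$$

Here $c_\gamma$ is a trace-free $q$-symmetric endomorphism. We set $c=(c_\gamma,c_\Phi)$ and $|c|^2=\frac14\operatorname{tr}c_\gamma^2+\kappa c_\Phi^2$, and we call $\dot c$ the *news*.

A *vacuum* is the image of (2.3) under a finite residual transformation. We require that setting $\varepsilon=0$ in a solution gives a vacuum. In particular $q$ and $\psi$ are independent of $u$, although they vary in the solution space.

Since $z_+-2/p=-z_-$, we have

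$$Re^bg^{AB}=O(y),\qquad Re^b\mathcal V=O(y).\tag{2.6}$$

This is what makes the computation possible in any dimension. The charges will sit at order $R\varepsilon^2y^0$, and so can be computed modulo $y$. We denote by $[F]$ the coefficient of $R\varepsilon^2y^0$ in $F$.

### 2.3 Solution space

In our variables, the standard Bondi hypersurface equations [12] read

$$\mathcal Eb=\tfrac1p-1+\langle\mathcal EX,\mathcal EX\rangle,\tag{2.7a}$$

$$\partial_R\pi_A=\partial_A(\mathcal Eb-b)-\nabla_B(\gamma^{-1}\mathcal E\gamma)^B{}_A+2\kappa\,\mathcal E\Phi\,\partial_A\Phi,\tag{2.7b}$$

$$\partial_RW=(2+\mathcal E)\operatorname{div}U+Re^b\Big(\mathcal R_g-\nabla^2b-\tfrac12|\nabla b|^2-\frac{|\pi|^2}{2R^2}-\kappa|\nabla\Phi|^2-\mathcal V\Big),\tag{2.7c}$$

where $\nabla$, $\mathcal R_g$ and the norms are those of $g_{AB}$. The evolution equations have the form

$$\begin{aligned}\partial_u\mathcal E\Phi+\partial_R\big(R\dot\Phi-W\mathcal E\Phi\big)&=O(y),\\ \partial_u(\gamma^{-1}\mathcal E\gamma)+\partial_R\big(R\gamma^{-1}\dot\gamma-W\gamma^{-1}\mathcal E\gamma\big)&=O(y).\end{aligned}\tag{2.8}$$

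Every omitted term contains $U$ or one of the factors (2.6), and has no $u$ derivative.

The monomial $\varepsilon^iy^l$ decays as $R^{-\alpha}$ with $\alpha=i/2+l/d$. The terms with $i=0$ solve the equations by assumption. For $i\geq1$, the integration of (2.7) can produce a logarithm only at $\alpha=1$. Equations (2.8) give $1-2\alpha$ times the $u$ derivative of each coefficient of $X$ in terms of lower ones.

Suppose first that $d$ is not an even integer. For $i\ge1$, the value $\alpha=1/2$ then occurs only for the monomial $\varepsilon$, so $c$ is unconstrained. The value $\alpha=1$ occurs only for $\varepsilon^2$, where (2.5) already solves (2.8). Equation (2.7a) gives

$$b=\ln z_-+(z_+-1)\ln R+2\kappa\varepsilon c_\Phi-\tfrac14\varepsilon^2|c|^2+O(y,\varepsilon^3).\tag{2.9}$$

At order $\varepsilon^2$, the three terms on the right of (2.7b) cancel:

$$\tfrac12\partial_A|c|^2-\tfrac18\partial_A\operatorname{tr}c_\gamma^2-\kappa c_\Phi\partial_Ac_\Phi=0.$$

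The right side of (2.7c) is $O(y)$. No logarithm therefore arises, and there are two integration functions, which we parametrize by

$$m=-\tfrac12[W],\qquad j_A=\tfrac12[\pi_A]+\tfrac18\partial_A|c|^2.\tag{2.10}$$

By the Bianchi identities, the remaining Einstein equations have content only at this order, where they fix $\dot m$ and $\partial_uj_A$. We need only the first of them, which is derived in appendix A:

$$\dot m=-|\dot c|^2.\tag{2.11}$$

A solution is thus specified by a vacuum, the function $c(u,x)$, and the values on one cut of $m$, $j_A$ and the remaining coefficients of $X$.

We call a solution *Coulombic* if it is even in $\varepsilon$. For these solutions the argument above works for every $k>0$, with $m$ and $j_A$ arbitrary on a cut. When $d$ is even, sections 2 and 3 are to be read for Coulombic solutions only. Section 4 lifts this restriction for $d=2$.

### 2.4 Residual symmetries

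The gauge and the fall-offs are preserved by the vector fields

$$\begin{gathered}\xi^u=f=T+z_+u\operatorname{div}Y,\qquad\xi^A=Y^A-\partial_Bf\int_R^\infty e^bg^{AB}\,\mathrm dR,\\ \xi^R=R\big(U^A\partial_Af-\nabla_A\xi^A\big),\end{gathered}\tag{2.12}$$

with $T$ and $Y$ arbitrary on the sphere. At fixed $(T,Y)$ their bracket is

$$T_{12}=Y_1\cdot\partial T_2+z_+T_1\operatorname{div}Y_2-(1\leftrightarrow2),\qquad Y_{12}=[Y_1,Y_2].\tag{2.13}$$

We denote by $\mathfrak g_z$ this algebra with $z_+$ replaced by $z$. Its supertranslations have conformal weight $pz$. For $D=3$, $\mathfrak g_{z_+}$ is the algebra $\mathfrak{bms}_3^k$ of [4]. For $D=4$, its restriction to conformal Killing vectors $Y$ is the algebra of [2].

Modulo $y$, we have $\xi=f\partial_u+Y^A\partial_A-(\operatorname{div}Y)\,\mathcal E$. Hence

$$\delta_\xi\psi=Y\cdot\partial\psi-\operatorname{div}Y,\qquad\delta_\xi c=\big(f\partial_u+\mathcal L_Y+\tfrac12\operatorname{div}Y\big)c.\tag{2.14}$$

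The Lie derivatives of $g^{uR}$, $g^{RR}$ and $g^{RA}$ give the exact laws

$$\begin{aligned}\delta_\xi W&=\xi^\mu\partial_\mu W+2\mathcal D\xi^R+W(\mathcal Df-\partial_R\xi^R),\\ \delta_\xi U^A&=\xi^\mu\partial_\mu U^A+U^A\mathcal Df-(\partial_u+U^B\partial_B-W\partial_R)\xi^A+e^bg^{AB}\partial_B\xi^R.\end{aligned}\tag{2.15}$$

The first of these yields

$$\delta_\xi m=Y\cdot\partial m+(1+z_+)\,m\operatorname{div}Y+\delta_fm,\qquad\delta_fm=-f|\dot c|^2.\tag{2.16}$$

On a cut where $f$ vanishes identically, the second shows that $\pi_A$ transforms as a covector density up to the terms

$$-R\,\partial_A\dot f-R\Big(\big(\mathcal Eb+1-\tfrac2p\big)\delta^B_A-(\gamma^{-1}\mathcal E\gamma)^B{}_A\Big)\partial_B\operatorname{div}Y.$$

Their finite part is $-\frac14|c|^2\partial_A\operatorname{div}Y$, which is compensated by the last term of (2.10). Therefore

$$\delta_\xi j=\mathcal L_Yj+j\operatorname{div}Y\qquad\text{on a cut where }f=0.\tag{2.17}$$

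For integer $d$, the monomials $y^d$ and $\varepsilon^2$ are the same power of $R$. The aspects are nevertheless unambiguous, because a vacuum is determined by its terms through order $y$. Indeed, a transformation preserving the values of $(q,\psi)$ in (2.3) is a rotation composed with a supertranslation. The supertranslation shifts the coefficient of $y$ in $\Phi$ by $(\Delta+p)T$, with $\Delta$ the round Laplacian. This vanishes only for spatial translations, which are isometries.

## 3 Asymptotic charges

### 3.1 Finite part

In appendix A we show that the Iyer–Wald charge [13] on a sphere of constant $(u,R)$ is exactly

$$\begin{aligned}2\oint k_\xi=\oint\Big\{&(\xi^A-fU^A)\,\delta\pi_A+(\xi^R+fW)\,B\\&+f\big(2R\operatorname{div}\delta U-\delta W-R\,\delta b\operatorname{div}U+2R\langle\mathcal DX,\delta X\rangle\big)\Big\},\end{aligned}\tag{3.1}$$

where $B=\delta b-2\langle\mathcal EX,\delta X\rangle$. This is $R$ times a series in $y$ and $\varepsilon$.

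On shell, $\partial_R\oint k_\xi=\oint\omega^u[\delta,\delta_\xi]$, where $\omega$ is the symplectic current. Every term of (3.1) with $\alpha\neq1$ is therefore the contraction of $\delta_\xi$ with a closed two-form living on the cut. In particular, all divergences are removed by corner terms [9]. For integer $d$ there is also a term $Ry^d$. It is the charge variation of the underlying vacuum, and we subtract it. What remains is $\mathsf k^0_\xi=\oint[k_\xi]$.

The trace of a symmetric matrix times a commutator of symmetric matrices vanishes, so $\delta q$ drops out at order $\varepsilon^2$. Equations (2.5) and (2.9) then give

$$B=-2\kappa\,\delta\psi+O(y,\varepsilon),\qquad[RB]=\tfrac14\delta|c|^2,\qquad\big[R\langle\mathcal DX,\delta X\rangle\big]=\langle\dot c,\delta c\rangle.$$

Inserting these in (3.1), we find

$$2\,\mathsf k^0_\xi=\oint\Big(Y^A\delta[\pi_A]-\tfrac14\operatorname{div}Y\,\delta|c|^2+4\kappa fm\,\delta\psi+2f\delta m+2f\langle\dot c,\delta c\rangle\Big).$$

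At fixed $(T,Y)$ this is $\mathsf k^0_\xi=\delta Q^0_\xi+\Xi^0_\xi$, with

$$Q^0_\xi=\oint\big(fm+Y^Aj_A\big),\qquad\Xi^0_\xi[\delta]=\oint f\big(2\kappa m\,\delta\psi+\vartheta[\delta]\big),\qquad\vartheta[\delta]=\langle\dot c,\delta c\rangle.\tag{3.2}$$

### 3.2 Charge algebra

For any split, the cocycle in (1.1) can be written as

$$\mathcal K_{\xi_1,\xi_2}=\delta_{\xi_2}Q_{\xi_1}-\delta_{\xi_1}Q_{\xi_2}-Q_{[\xi_1,\xi_2]_*}+\mathsf k_{\xi_2}[\delta_{\xi_1}].\tag{3.3}$$

The last term is antisymmetric by (A.5), and hence so is $\mathcal K$.

We now show that $\mathcal K=0$ for the split (3.2). Fix a cut and label the symmetries by the values of $(f,Y)$ on it. By bilinearity and antisymmetry, there are only two cases to check.

If $f_2=0$ on the cut, then $\Xi^0_{\xi_2}=0$. Integrating (2.16) and (2.17) by parts gives

$$\delta_{\xi_2}Q^0_{\xi_1}=\oint\Big(m\big(z_+f_1\operatorname{div}Y_2-Y_2\cdot\partial f_1\big)+[Y_1,Y_2]^Aj_A\Big)=Q^0_{[\xi_1,\xi_2]_*}.$$

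If instead $Y_1=Y_2=0$, then $\psi$ does not vary and

$$\mathcal K_{\xi_1,\xi_2}=\oint\big(f_1\,\delta_{f_2}m+f_2\,\vartheta[\delta_{\xi_1}]\big).\tag{3.4}$$

The two terms are $\mp f_1f_2|\dot c|^2$, so they cancel.

Taking $\xi_2=\partial_u$ in (1.1) now gives the balance law

$$\frac{\mathrm d}{\mathrm du}Q^0_\xi=-\oint\big(2\kappa m\,\delta_\xi\psi+\vartheta[\delta_\xi]\big).\tag{3.5}$$

The split (3.2) thus satisfies conditions 1) and 4). It violates 2) and 3) through the term $m\,\delta\psi$, which is present even without radiation.

### 3.3 Wald–Zoupas charges

We remove this term by two operations, neither of which changes (3.3).

**Corner term.** Given a one-form $\lambda$ on the solution space, shift

$$Q_\xi\to Q_\xi+\lambda[\delta_\xi],\qquad\mathsf k_\xi[\delta]\to\mathsf k_\xi[\delta]+\delta\lambda[\delta,\delta_\xi].$$

Since $[\delta_{\xi_1},\delta_{\xi_2}]=-\delta_{[\xi_1,\xi_2]_*}$, we have

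$$\delta\lambda[\delta_{\xi_1},\delta_{\xi_2}]=\delta_{\xi_1}\lambda[\delta_{\xi_2}]-\delta_{\xi_2}\lambda[\delta_{\xi_1}]+\lambda[\delta_{[\xi_1,\xi_2]_*}],$$

so (3.3) is unchanged. We choose $\lambda=2\kappa u\oint m\,\delta\psi$. By (2.14) and (2.16),

$$\oint\big(\delta m\,\delta_\xi\psi-\delta_\xi m\,\delta\psi\big)=\delta\oint m\,\delta_\xi\psi-\oint\big(z_+m\operatorname{div}Y+\delta_fm\big)\delta\psi.$$

At fixed $(T,Y)$ the shifted variation is therefore

$$\mathsf k_\xi=\delta Q_\xi+2\kappa\oint Tm\,\delta\psi+\Xi_\xi,\tag{3.6}$$

where

$$Q_\xi=Q^0_\xi+2\kappa u\oint m\,\delta_\xi\psi,\qquad\Xi_\xi[\delta]=\oint\big(f\,\vartheta[\delta]-2\kappa u\,\delta_fm\,\delta\psi\big).\tag{3.7}$$

**Change of slicing.** If the parameters depend on the fields, the first two terms of (3.3) acquire $Q_{\delta_{\xi_2}\xi_1-\delta_{\xi_1}\xi_2}$, and the third term cancels this. We set

$$T=e^{2\kappa\psi}\,t,\qquad\delta t=0.\tag{3.8}$$

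The middle term of (3.6) is then $\oint m\,\delta T$, and becomes part of $\delta Q_\xi$. Hence $\mathsf k_\xi=\delta Q_\xi+\Xi_\xi$ at fixed $(t,Y)$, and $Q_\xi$ is the charge (1.2).

All four conditions now hold. The first follows from $m=j_A=0$ on vacua, and the third from (3.7). The fourth is inherited from section 3.2. The second follows from (3.5), which becomes

$$\frac{\mathrm d}{\mathrm du}Q_\xi=-\oint\big(\vartheta[\delta_\xi]-2\kappa u\,\dot m\,\delta_\xi\psi\big).\tag{3.9}$$

To identify the algebra, consider more generally $T=e^{\nu\psi}t$ with $\nu$ constant. Using (2.13) and (2.14), the modified bracket of $(0,Y)$ with $(t,0)$ has supertranslation part

$$Y\cdot\partial T-z_+T\operatorname{div}Y-\nu T\big(Y\cdot\partial\psi-\operatorname{div}Y\big)=e^{\nu\psi}\big(Y\cdot\partial t-(z_+-\nu)\,t\operatorname{div}Y\big).\tag{3.10}$$

For $\nu=2\kappa$ this is the bracket of $\mathfrak g_{z_-}$. *The charges (1.2) therefore satisfy 1)–4) and represent the algebra whose supertranslations have conformal weight $1-s$.* This is not a relabeling of the BMS-like algebra. The Lorentz Casimir on supertranslations of weight $w$ is $w(w+p)$ [5], which differs for $w=1\pm s$.

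The flux has a simple form in terms of the time $v=e^{-2\kappa\psi}u$. The variation of $c$ at fixed $v$ is $\hat\delta c=\delta c+2\kappa u\,\dot c\,\delta\psi$, and (2.14) becomes

$$\hat\delta_\xi c=\Big((t+z_-v\operatorname{div}Y)\,\partial_v+\mathcal L_Y+\tfrac12\operatorname{div}Y\Big)c,$$

with angular derivatives taken at fixed $v$. The flux (3.9) between two cuts is then $-\int\mathrm dv\oint\langle\partial_vc,\hat\delta_\xi c\rangle$. This is a covariant flux of Ashtekar–Streubel type [14], and it is non-positive for supertranslations with $t\geq0$.

When $pk$ is an integer, $v$ has a geometric meaning. The theory (2.2) is then the reduction of vacuum gravity in $d+2$ dimensions on a hyperbolic space, and (2.3) lifts to flat spacetime in Milne coordinates [15]. The lifted metric is $e^{-2\kappa\Phi}g+e^{2\Phi/d}g_{\mathbb H}$. Its luminosity distance is $R^{1/d}$ and its Bondi time is $v$, while $z_-=1/d$ is the usual BMS coefficient in $d+2$ dimensions. None of our derivations relies on this interpretation.

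## 4 The massless scalar in three dimensions

For $p=k=1$ we have $y=\varepsilon$, so radiation cannot be separated from the vacuum by its radial order. We treat this case directly on the full solution space of [4]. Here $\kappa=z_-=\frac12$ and $z_+=\frac32$. A prime is the angular derivative, and $[F]$ is now the whole coefficient of $R^0$.

### 4.1 Solution space

The scalar field of [4] is

$$\Phi=2\ln(r+u)+\psi+\frac Cr-\frac{uC}{2r^2}+O(r^{-3}),$$

with $\psi$ an arbitrary function on the circle. In terms of $R=r(r+u)$ it becomes

$$\Phi=\ln R+\psi+\varepsilon\sigma+O(\varepsilon^3),\qquad\sigma=C+u.$$

Integrating (2.7) gives

$$\begin{aligned}b&=-\ln(2\varepsilon)+\varepsilon\sigma-\tfrac18\varepsilon^2\sigma^2+O(\varepsilon^3),\\ \pi&=\varepsilon^{-2}\psi'-\varepsilon^{-1}(\sigma'+\sigma\psi')+\pi_0+O(\varepsilon),\\ U&=-\varepsilon\psi'+\tfrac12\varepsilon^2\sigma'-\tfrac13\varepsilon^3\big(\pi_0-\sigma\sigma'-\tfrac58\sigma^2\psi'\big)+O(\varepsilon^4),\\ W&=-\varepsilon^{-1}(3\psi''+\psi'^2)+W_0+O(\varepsilon).\end{aligned}\tag{4.1}$$

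The resulting $r^{-2}$ coefficient of $U$ is $\frac12(C'+u\psi')$, half the value printed in [4].

We take two facts from [4]. First, the covariant news

$$\hat N=\dot\sigma-\rho,\qquad\rho=e^{-2\psi}+\tfrac34\psi'^2-\tfrac32\psi'',$$

obeys $\delta_\xi\hat N=(f\partial_u+Y\partial_\phi+2Y')\hat N$. Second, for constant $\psi$ the mass evolution equation is

$$\dot W_0=\dot\sigma^2+\dot\sigma'',\tag{4.2}$$

where $W_0=u-4M$ in the notation of that paper. We define the aspects

$$m=-\tfrac12W_0-\psi'\sigma'+\tfrac12\sigma\big(\rho-2\psi'^2\big),\qquad j=\tfrac12\pi_0+\tfrac58\sigma\sigma'+\tfrac14\sigma^2\psi'.\tag{4.3}$$

They are related to the Cotton aspects of [4] by $m=2\mathcal M-\frac12\sigma\hat N$ and $j=-\frac32\mathcal P$.

### 4.2 Residual symmetries

The vector fields (2.12) have components

$$\begin{aligned}\xi^\phi&=Y-f'\big(\varepsilon+\tfrac12\varepsilon^2\sigma\big)+O(\varepsilon^3),\\ \xi^R&=-\varepsilon^{-2}Y'+\varepsilon^{-1}(f''-\psi'f')+\sigma'f'+\tfrac12\sigma f''+O(\varepsilon).\end{aligned}\tag{4.4}$$

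They act by $\delta_\xi\psi=Y\psi'-Y'$ and

$$\delta_\xi\sigma=f\hat N+\mathcal Sf+Y\sigma'+\tfrac12Y'\sigma,\qquad\mathcal Sf=f''-2\psi'f'+\rho f.\tag{4.5}$$

On a cut where $f=0$, equation (2.15) gives

$$\delta_\xi W_0=YW_0'+\tfrac52Y'W_0+2\sigma'Y''+\tfrac32\sigma Y'''.$$

The inhomogeneous variations of $\psi'$, $\sigma'$ and $\rho-2\psi'^2$ are respectively $-Y''$, $\frac12\sigma Y''$ and $\psi'Y''+\frac32Y'''$. They cancel that of $W_0$ in (4.3), so $m$ is a density of weight $5/2$.

The derivation of (2.17) applies with $|c|^2=\sigma^2/2$, and shows that $\frac12\pi_0+\frac18\sigma\sigma'$ is a density of weight $2$. The same is true of $\frac12\sigma(\sigma'+\frac12\sigma\psi')$, and hence of their sum $j$.

It remains to find $\delta_fm$. Since $e^{-\psi}$ is a density of weight one, a finite superrotation preserving the cut makes $\psi$ constant. In that frame, and for $Y=0$, equations (2.15), (4.2) and (4.5) give $\delta_fW_0=f\dot\sigma^2+(f\dot\sigma)''$ and $\delta_f\sigma=f\dot\sigma+f''$. Therefore

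$$\delta_fm=-\tfrac12\big(f\dot\sigma\hat N+(f\hat N)''\big).\tag{4.6}$$

In particular, in any frame, $\delta_fm$ and $\dot m$ vanish on a cut where $\hat N=0$.

### 4.3 Charge algebra

The finite part of (3.1) is computed in appendix B:

$$\begin{aligned}\oint[k_\xi]={}&\delta\oint(fm+Yj)+\oint f\Big(m\,\delta\psi+\tfrac12\hat N(\delta\sigma-\sigma\delta\psi)\Big)\\&+\tfrac12\oint\sigma\big(\delta_\xi\sigma\,\delta\psi-\delta\sigma\,\delta_\xi\psi\big).\end{aligned}\tag{4.7}$$

The corner one-form $\frac14\oint\sigma^2\delta\psi$ cancels the second line. We are left with the split (3.2), where now

$$\vartheta[\delta]=\tfrac12\hat N(\delta\sigma-\sigma\delta\psi).$$

Since $m$ and $j$ are densities, only (3.4) needs a new check. That expression is invariant under superrotations preserving the cut, so we may take $\psi$ constant. By (4.6),

$$2\mathcal K_{\xi_1,\xi_2}=\oint\Big(-f_1f_2\dot\sigma\hat N-f_1(f_2\hat N)''+f_2\hat N\big(f_1\dot\sigma+f_1''\big)\Big)=0.$$

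Equations (3.5)–(3.10) then apply unchanged, which proves conditions 2), 3) and 4).

For condition 1), the background has $\psi=\pi_0=0$ and $\sigma=W_0=u$, so that $\hat N=m=j=0$. These equations are preserved by all residual symmetries. For $\delta_fj$ this follows from (1.1) with $\xi_1=(0,Y)$ and $\xi_2=(f,0)$, and the other laws were given above.

Explicitly, the charges are

$$Q_{(t,Y)}=\oint\Big(e^{\psi}t\,m+Yj+uY\big(m\psi'-\tfrac12m'\big)\Big).\tag{4.8}$$

They are obtained from those of [4] by the replacements $\mathcal M\to\mathcal M-\frac14(C+u)\hat N$ and $T\to e^\psi t$. The first fixes the news-dependent ambiguity left open there. The second changes the weight of the supertranslations from $3/2$ to $1/2$.

If one keeps $T$ fixed instead, (3.6) gives a split for $\mathfrak{bms}_3^k$ that satisfies 1), 2) and 4), but whose flux contains $\oint Tm\,\delta\psi$. We show next that this failure of 3) cannot be repaired.

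## 5 Obstruction for the BMS-like weight

This section uses only Coulombic solutions, so it applies to all $D\geq3$ and all $k>0$. Fix a cut, and let $\mathfrak g_z$ act through $T=e^{(z_+-z)\psi}t$ as in (3.10).

Suppose that some choice of corner terms and some split satisfy condition 3) and have a field-independent cocycle. On Coulombic solutions, the corresponding charges then obey

$$\delta_{\xi_2}\tilde Q_{\xi_1}=\tilde Q_{[\xi_1,\xi_2]_*}+\text{constant}.\tag{5.1}$$

We assume that on these solutions $\tilde Q$ is a continuously differentiable functional of the vacuum and of $(m,j_A)$ on the cut, with no dependence on further subleading coefficients. The superrotation charges need not be local. We write the linearization of $\tilde Q_{(t,0)}$ around (2.3), in the direction of the mass aspect, as $\oint t\,Am$. We prove two statements.

**(a)** *If $A$ is the identity, then $z=z_-$. This holds even if $Y$ is restricted to the Lorentz algebra.*

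**(b)** *If $z=z_+$, $Y$ is arbitrary, and $A$ is a differential operator of any finite order, then $A=0$.*

Let $n^i$, with $i=1,\dots,p+1$, be the Cartesian coordinates of the unit sphere. The spatial translations $t=n^i$ leave (2.3) invariant. Their linearized charges $\oint n^im$ are therefore unaffected by any corner term that is regular at the background, which excludes $A=0$. Statement (b) thus rules out every such prescription for $\mathfrak g_{z_+}$ with local supertranslation charges, in particular for $\mathfrak{bms}_3^k$. Statement (a) does the same for the algebra of [2], if the supermomenta are the moments of the mass aspect at linear order.

**Proof.** Consider a Coulombic solution whose vacuum is (2.3). A translation leaves the vacuum and $m$ unchanged. By the algebra of the charges (1.2), it acts on the angular momentum aspect as

$$\delta_tj_A=m\,\partial_At+z_-\partial_A(tm).$$

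For a collection of functions $\vec m=(m_i)$, define

$$\Gamma_z(\vec m)_A=\sum_i\big(m_i\,\partial_An^i+z\,\partial_A(n^im_i)\big).$$

Apply (5.1), with $\xi_1=(0,Y)$ and $\xi_2=(n^i,0)$, to the solution with $m=\eta m_i$ and $j_A=0$ on the cut. Differentiating at $\eta=0$ and summing over $i$ gives

$$\Lambda_Y\big(\Gamma_{z_-}(\vec m)\big)=\oint Y^A\,\Gamma_z(A\vec m)_A,\tag{5.2}$$

where the linear functional $\Lambda_Y$ is the derivative of $\tilde Q_{(0,Y)}$ with respect to $j_A$ at the background. Whatever $\Lambda_Y$ may be, the right side must vanish on the kernel of $\Gamma_{z_-}$.

To find elements of this kernel, let $F$ be a spherical harmonic of degree $\ell\geq1$, with $F=e^{i\ell\phi}$ if $p=1$. Set $\bar\ell=\ell+p-1$ and

$$P_i^-=\ell\,n^iF+\nabla n^i\cdot\nabla F,\qquad P_i^+=\bar\ell\,n^iF-\nabla n^i\cdot\nabla F,$$

where $\nabla$ is now the round derivative. These are the restrictions to the sphere of $\partial_i(r^\ell F)$ and $-\partial_i(r^{-\bar\ell}F)$, so they are harmonics of degrees $\ell-1$ and $\ell+1$. Using $\sum_in^i\partial_An^i=0$ and $\sum_i\partial_An^i\partial_Bn^i=q_{AB}$, we get

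$$\Gamma_z(\vec P^-)=(1+z\ell)\,\partial F,\qquad\Gamma_z(\vec P^+)=(z\bar\ell-1)\,\partial F.$$

The combination $\vec m=(z_-\bar\ell-1)\vec P^--(1+z_-\ell)\vec P^+$ therefore lies in the kernel of $\Gamma_{z_-}$.

Linearizing (5.1) with $\xi_2$ a rotation shows that $A$ commutes with rotations. It thus acts on the harmonics of degree $\ell$ by a number $a_\ell$. Taking $Y=\nabla F^*$ in (5.2), we obtain

$$a_{\ell-1}\,(z_-\bar\ell-1)(1+z\ell)=a_{\ell+1}\,(1+z_-\ell)(z\bar\ell-1).\tag{5.3}$$

If all $a_\ell=1$, this reduces to $(z-z_-)(\ell+\bar\ell)=0$. It suffices to take $\ell=1$, for which $Y$ is a boost. This proves (a).

For (b), $a_\ell$ is a polynomial in $\ell$, because $A$ is a rotation-invariant differential operator. The function $G_\ell(z)=(z\bar\ell-1)/(1+z\ell)$ is strictly increasing for $z>0$, and $G_\ell(z_-)>0$ for large $\ell$. For all large $\ell$, equation (5.3) with $z=z_+$ then reads

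$$a_{\ell+1}=\frac{G_\ell(z_-)}{G_\ell(z_+)}\,a_{\ell-1},\qquad0<\frac{G_\ell(z_-)}{G_\ell(z_+)}<1.$$

The polynomial $a_\ell$ is bounded and hence constant. The same relation forces this constant to vanish. $\square$

## 6 Conclusion

We have constructed charges for asymptotically-FLRW spacetimes that vanish on vacua, become integrable and conserved without news, and close without a cocycle. Superrotations, including boosts, shift the boundary value $\psi$ of the scalar. The integrable supertranslations are those with a fixed parameter in the time $e^{-2\kappa\psi}u$, and their weight is consequently $1-s$. The residual diffeomorphisms are the same as in [2, 4, 5], but the algebra realized canonically is different. The two algebras agree in the flat limit $k\to0$.

Three questions remain open.

- **Radiation at resonant values of $k$.** For even $d\geq4$ we have treated only Coulombic solutions. In four dimensions these are the integer values of $k$, which include the expansion rates of radiation and dust. The obstruction of section 5 applies there. However, the monomial $\varepsilon y^{d/2}$ can add soft terms to the flux, and we have not computed them.
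- **Other matter models.** The scalar (2.2) reproduces every decelerating power-law background, but its perturbations differ in general from those of a barotropic fluid. We do not know whether fluids select the same weight.
- **Existence of solutions.** We have not addressed which Cauchy data evolve into spacetimes with the expansion (2.5).

## Appendices

### A Iyer–Wald charge in Bondi gauge

We omit the round volume element, so that $\sqrt{-g}=Re^b$. The inverse metric has $g^{uR}=-e^{-b}$, $g^{RR}=We^{-b}$ and $g^{RA}=-U^Ae^{-b}$. The vector (2.12) has lower components

$$\xi_R=-e^bf,\qquad\xi_A=g_{AB}(\xi^B-fU^B),\qquad\xi_u=-e^b(\xi^R+Wf)-U^A\xi_A.$$

The Komar density $K_\xi=-\sqrt{-g}\,\nabla^{[u}\xi^{R]}$ is therefore

$$2K_\xi=R\Big(\partial_R\xi^R+\xi^R\partial_Rb-\mathcal Df+f\big(\partial_RW+W\partial_Rb-\mathcal Db\big)\Big)+\pi_A(\xi^A-fU^A).\tag{A.1}$$

With $h_{\mu\nu}=\delta g_{\mu\nu}$, whose trace is $2\delta b$, the symplectic potential is $2\theta^\mu=g^{\mu\nu}V_\nu-2\kappa\sqrt{-g}\,\nabla^\mu\Phi\,\delta\Phi$, where

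$$V_\mu=\partial_\nu\big(\sqrt{-g}\,h^\nu{}_\mu\big)-\tfrac12\sqrt{-g}\,h^{\alpha\beta}\partial_\mu g_{\alpha\beta}-2\sqrt{-g}\,\partial_\mu\delta b.$$

The non-zero mixed components of $h$ are

$$\begin{gathered}h^u{}_u=h^R{}_R=\delta b,\qquad h^A{}_B=(\gamma^{-1}\delta\gamma)^A{}_B,\qquad h^R{}_A=e^{-b}g_{AB}\delta U^B,\\ h^R{}_u=\delta W-U^Ah^R{}_A,\qquad h^A{}_u=U^A\delta b-\delta U^A-h^A{}_BU^B.\end{gathered}$$

Substituting them gives

$$\begin{aligned}e^{-b}V_R&=\delta b-\mathcal E\delta b-\tfrac12h^{AB}\mathcal Eg_{AB},\\ e^{-b}(V_u+U^AV_A)&=e^{-b}\partial_R\big(Re^b\delta W\big)-\pi_A\delta U^A\\&\quad-R\Big(\delta(\mathcal Db)-\delta b\operatorname{div}U+\operatorname{div}\delta U+\tfrac12h^{AB}\mathcal Dg_{AB}\Big).\end{aligned}$$

It follows that

$$2\theta^u=\mathcal E\delta b-B,\tag{A.2}$$

$$\begin{aligned}2\theta^R={}&\delta\Big(R\big(\mathcal Db+\operatorname{div}U-\partial_RW-W\partial_Rb\big)-W\Big)\\&+WB-R\,\delta b\operatorname{div}U+\pi_A\delta U^A+2R\langle\mathcal DX,\delta X\rangle.\end{aligned}\tag{A.3}$$

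The Iyer–Wald density is $k_\xi=\delta K_\xi+f\theta^R-\xi^R\theta^u$, where $\delta$ does not act on $\xi$. Inserting (A.1)–(A.3) and integrating $-R\,\delta U^A\partial_Af$ by parts gives (3.1).

The remaining Einstein equations are equivalent to the radial component of the Noether identity,

$$\partial_u\oint K_\xi+\oint\big(\theta^R[\delta_\xi]-\xi^RL\big)=0.\tag{A.4}$$

For a supertranslation, $\xi=T\partial_u$ modulo $y$. The terms in $\mathcal Db-\partial_RW-W\partial_Rb$ then cancel between (A.1) and (A.3). The finite part of (A.4) is $\oint T(\dot m+|\dot c|^2)=0$, which is (2.11). For a superrotation, (A.4) determines $\partial_u[\pi_A]$.

Finally, in form notation we have $k_\xi=\delta K_\xi-i_\xi\theta$ and, on shell, $\theta[\mathcal L_\xi]=\mathrm dK_\xi+i_\xi L$. The covariance of $K_\xi$ then gives

$$\oint k_{\xi_2}[\mathcal L_{\xi_1}]=\oint\Big(i_{\xi_1}\mathrm dK_{\xi_2}-i_{\xi_2}\mathrm dK_{\xi_1}-K_{[\xi_1,\xi_2]}-i_{\xi_2}i_{\xi_1}L\Big).\tag{A.5}$$

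This is antisymmetric in $\xi_1$ and $\xi_2$ at each order of the expansion, and corner terms preserve this property.

### B Finite part for $d=2$

Equation (4.1) gives, up to $O(\varepsilon^3)$,

$$B=-\delta\psi+\tfrac12\varepsilon\sigma\delta\psi+\tfrac14\varepsilon^2\sigma\delta\sigma,\qquad\mathcal D\Phi=\varepsilon(\dot\sigma-\psi'^2)-\tfrac12\varepsilon^2\psi'\sigma'.$$

With (4.4), the finite parts of the three terms in (3.1) are

$$\begin{gathered}Y\delta\pi_0+(f'-f\psi')\,\delta(\sigma'+\sigma\psi')-\tfrac12(f\sigma)'\delta\psi',\\ -\tfrac14Y'\sigma\delta\sigma-\Big(f'\big(\sigma'+\tfrac12\sigma\psi'\big)+fW_0+\tfrac12f\sigma\big(3\psi''+\psi'^2\big)\Big)\delta\psi,\\ f\Big(\delta\sigma''-\delta W_0+\big(\dot\sigma+\psi''-\psi'^2\big)\delta\sigma-\tfrac12\psi'\sigma'\delta\psi\Big).\end{gathered}$$

After integration by parts, their sum is $Y\delta(\pi_0+\frac14\sigma\sigma')+fZ$, with

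$$\begin{aligned}Z={}&-\delta W_0-2\psi'\delta\sigma'+(\dot\sigma-2\psi'^2)\delta\sigma-\tfrac12\sigma(\delta\psi''+\psi'\delta\psi')\\&+\big(\sigma''-\sigma\psi''-\tfrac12\sigma\psi'^2-W_0\big)\delta\psi.\end{aligned}$$

Eliminating $W_0$ and $\pi_0$ with (4.3), we find

$$\begin{gathered}Z=2\delta m+2m\,\delta\psi+\hat N\delta\sigma+\mathcal S^\dagger(\sigma\delta\psi),\\ \pi_0+\tfrac14\sigma\sigma'=2j-\sigma\sigma'-\tfrac12\sigma^2\psi',\end{gathered}\tag{B.1}$$

where $\mathcal S^\dagger=\partial_\phi^2+2\psi'\partial_\phi+2\psi''+\rho$ is the adjoint of $\mathcal S$. On the other hand, (4.5) gives

$$\oint\sigma\big(\delta_\xi\sigma\,\delta\psi-\delta\sigma\,\delta_\xi\psi\big)=\oint\Big(\sigma\delta\psi\,\big(f\hat N+\mathcal Sf\big)-Y\delta\big(\sigma\sigma'+\tfrac12\sigma^2\psi'\big)\Big).\tag{B.2}$$

Combining (B.1) and (B.2) yields (4.7).
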